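\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{fac}[dfn]{Fact}
\numberwithin{equation}{section}

\def\s{\sigma}
\def\G{\Gamma}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\W{\mathbb{W}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}

\title{Constrained sc-Fredholm sections via graph charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Filippenko's theorem that a transverse finite dimensional constraint cuts out a slice of a tame sc-Fredholm section. We use the graph of the constraint as a chart and append the constraint to the filling. The basic germ then acquires only finite dimensional components, and no contraction estimate is needed. As a result, the compatibility between constraint and section assumed in the original theorem can be dropped. Moreover, every sc-Fredholm section, tame or not, restricts to a sc-Fredholm section whose index is lower by the codimension.
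\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the polyfold theory of Hofer, Wysocki and Zehnder \cite{HWZ}, a compactified moduli space is the zero set of a sc-Fredholm section. Asking a marked point to land in a submanifold, or forming a fiber product over evaluation maps, imposes a constraint with values in a finite dimensional manifold. To perturb the constrained space, one must know that the section stays sc-Fredholm on the locus where the constraint holds. Filippenko \cite{Fil} proved this under a compatibility assumption, and his theorem is an ingredient in the proof of the homological Arnold conjecture in \cite{FW}. Here we prove it in a shorter way and without that assumption.

Section~\ref{sub:results} contains the statement and a comparison with earlier work. Section~\ref{sub:applications} records what changes in the applications.

\subsection{Results and outline}\label{sub:results}

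In classical Fredholm theory, a constraint can either be used to eliminate unknowns or be kept as an extra equation.

\begin{fac}\label{fac:classical} {\bf (Constraints as extra equations)}
Let $h:E\to F$ be a smooth Fredholm map of Banach spaces and $u:E\to\R^n$ a smooth submersion. Then $h|_{u^{-1}(0)}$ and $(h,u):E\to F\times\R^n$ have the same zeros, and both are Fredholm of index $\ind(h)-n$.
\hfill$\square$
\end{fac}

The proof in \cite{Fil} eliminates unknowns. We keep the extra equation. This suits the definition of a sc-Fredholm section, which places its analytic requirements on an extension of the section to an ambient space, called a filling. If $h$ fills the original section, we show that $(h,-u)$ fills the constrained one.

In the following statement, $\cB_m$ is the $m$-th level of an $M$-polyfold $\cB$, the set $\cB_\infty$ consists of its smooth points, $\cB^1$ is its shift by one level, and $d_\cB$ is its degeneracy index. Manifolds are finite dimensional and have no boundary. Transversality, slices and tame sc-Fredholm sections have the same meaning as in \cite{Fil}; see Definitions~\ref{dfn:germ}, \ref{dfn:tamegerm} and \ref{dfn:global}.

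\begin{thm}\label{thm:main} {\bf (Transverse constraints cut out slices)}
Let $\cB$ be a tame $M$-polyfold, and let $f:\cB\to Y$ be a sc-smooth map to a manifold that is transverse to a submanifold $N\subset Y$ of codimension $n$.
\begin{enumerate}
\item[(I)] Some open neighborhood $\tilde\cB$ of $f^{-1}(N)\cap\cB_\infty$ in $f^{-1}(N)\cap\cB_1$ is a slice of $\cB^1$, of codimension $n$ at every point of $\tilde\cB_1=\tilde\cB\cap\cB_2$. It is a tame $M$-polyfold, and $d_{\tilde\cB}=d_\cB$ on $\tilde\cB_\infty$.

\item[(II)] Let $\rho:\cE\to\cB$ be a tame strong bundle. After shrinking, $\tilde\cB$ is a slice of $\rho|_{\cE^1}$, and $\tilde\cE:=\cE^1|_{\tilde\cB}\to\tilde\cB$ is a tame strong bundle.

\item[(III)] Let $\s$ be a sc-Fredholm section of $\rho$. After shrinking $\tilde\cB$ again, $\tilde\s:=\s|_{\tilde\cB}$ is a sc-Fredholm section of $\tilde\cE$, and
\[
\ind_x(\tilde\s)=\ind_x(\s)-n\qquad\text{for all }x\in\tilde\cB_\infty .
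\]
If $\s$ is tame, then $\tilde\cB$ is a slice of $\s|_{\cB^1}$ and $\tilde\s$ is tame. If $N\subset Y$ is closed and $\s^{-1}(0)$ is compact, then $\tilde\s^{-1}(0)$ is compact.
\end{enumerate}
\end{thm}

This contains the main theorem \cite[Thm.~5.10]{Fil}, whose part (III) assumes throughout that $\s$ is tame and that $f$ is \emph{$\s$-compatibly} transverse to $N$ \cite[Def.~5.9]{Fil}. We use definitions from \cite{Fil} but none of its results.

\begin{rmk}\rm
In suitable coordinates $(a,w)$, with $a$ finite dimensional, the infinite dimensional part of a filling reads $w-B(a,w)$, where $B$ is a contraction in $w$. No Lipschitz bound in $a$ is given. The argument of \cite{Fil} straightens the constraint by a sc-diffeomorphism \cite[Lem.~2.3]{Fil}, carries the retractions, the filling and the basic germ through this change of coordinates \cite[Lem.~4.2]{Fil}, and proves a new contraction estimate after eliminating $n$ unknowns \cite[Lem.~3.10]{Fil}. Compatibility ensures that those unknowns are among the $w$.

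In the proof below nothing is substituted into $B$, and the constrained section has the same $B$ as the original one. What remains is one finite dimensional equation with parameters and one triangular linear operator.
\end{rmk}

Two ingredients come from earlier work. The implicit function theorem is false in general sc-calculus \cite{FZW}, and it is Filippenko's observation that the classical theorem suffices for maps to $\R^n$ after a shift by one level. Our Lemma~\ref{lem:solve} is a form of this. Retractions onto the graph of a map that preserve the target coordinate are due to Fish and Hofer, who call their existence the \emph{submersion property} \cite[Def.~2.21]{FH1} and use it to give fiber products an $M$-polyfold structure \cite[Prop.~2.8]{FH2}. Lemma~\ref{lem:retract} constructs a retraction of this kind. Our contribution is to use the graph as the sliced chart, together with the filling of Lemma~\ref{lem:fill}. We do not know of an earlier argument of this type for the sc-Fredholm property.

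We solve the finite dimensional equation in Section~\ref{sec:calculus}, build the local models in Section~\ref{sec:local}, and prove Theorem~\ref{thm:main} in Section~\ref{sec:global}.

\subsection{Applications}\label{sub:applications}

The extensions to ep-groupoids and to fiber products \cite[Cors.~6.8, 7.3]{Fil} use compatible transversality only to invoke \cite[Thm.~5.10]{Fil}. Ordinary transversality is therefore enough for them as well. In particular, when evaluation maps are used as constraints, one no longer has to compare them with the linearized Cauchy-Riemann operator as in \cite[Sec.~5.1]{Fil}. We make no claim about the quotient constructions of \cite{Zhou}, which use the specific form of Filippenko's coordinates.

\section{Sc-calculus: solving a finite dimensional constraint}\label{sec:calculus}

We follow the conventions of \cite{HWZ}. A sc-Banach space $\E$ has levels $E_0\supset E_1\supset\cdots$, and their intersection $E_\infty$ is dense in each of them. The shift $\E^1$ has levels $E_{m+1}$, and subsets inherit levels and shifts. All levels of $\R^n$ coincide. After a linear change of coordinates every partial quadrant is standard, so we always write
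\[
C=[0,\infty)^s\times\E'\ \subset\ \R^s\times\E'=\E .
\]
Open subsets of $C$ are relatively open. We use the chain rule, the fact that shifts preserve sc-smoothness, and the following comparison with classical calculus.

\begin{fac}\label{fac:smooth} \cite[Prop.~2.3, Cor.~2.5]{HWZsc}
Let $U\subset C$ be open. A sc-smooth map $U\to\R^n$ is of class $C^m$ on $U_m$ for every $m\ge0$. A map $U\to\R^n$ that is of class $C^{m+1}$ on $U_m$ for every $m\geq 0$ is sc-smooth.
\end{fac}

\begin{lem}\label{lem:solve} {\bf (Moving a point to a prescribed level set)}
Let $U\subset C$ be an open neighborhood of $0$, and let $u:U\to\R^n$ be sc-smooth with $u(0)=0$ and $D_0u(\{0\}\times\E')=\R^n$. Then there are a linear map $\ell:\R^n\to\{0\}\times E'_\infty$ with $D_0u\circ\ell=\id$, an open neighborhood $\Omega$ of $0$ in $\R^n\times U^1$, and a sc-smooth map $t:\Omega\to\R^n$ such that, for $(p,x)\in\Omega$, we have $x+\ell t(p,x)\in U$ and
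\begin{equation}\label{eq:t}
u\bigl(x+\ell t(p,x)\bigr)=p,\qquad\quad t(p,x)=0\ \text{ if }\ u(x)=p .
\end{equation}
\end{lem}

\begin{proof}
The subspace $D_0u(\{0\}\times E'_\infty)$ is dense in $\R^n$, hence equal to it, so $\ell$ exists. For $z=(p,x)$ and $\tau\in\R^n$ near $0$, put
\[
G(\tau,z):=u(x+\ell\tau)-p .
\]
Since $\ell$ has smooth values, Fact~\ref{fac:smooth} shows that $G$ is $C^{m+1}$ when $x$ ranges over level $m+1$. Also $G(0,0)=0$ and $\partial_\tau G(0,0)=\id$. Choose a closed ball $I\subset\R^n$ of radius $\delta$ about $0$ and an open neighborhood $\Omega\subset\R^n\times U^1$ of $0$ such that
\[
\|\id-\partial_\tau G\|\le\tfrac12\ \text{ on }I\times\Omega,\qquad |G(0,\cdot)|\le\tfrac\delta2\ \text{ on }\Omega .
\]
For $z\in\Omega$, the map $\tau\mapsto\tau-G(\tau,z)$ is a $\frac12$-contraction of $I$. Its fixed point $t(z)$ is the only zero of $G(\cdot,z)$ in $I$, which gives \eqref{eq:t}.

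Regularity follows as in the classical implicit function theorem. We have
\[
|t(z')-t(z)|\le 2\,|G(t(z),z')-G(t(z),z)| ,
\]
so $|t(z')-t(z)|=O(\|z'-z\|)$ as $z'\to z$ in any level $\Omega_m$. Expanding $G(t(z'),z')=0$ to first order shows that $t$ is differentiable on $\Omega_m$, with $dt=-(\partial_\tau G)^{-1}\partial_zG$ evaluated at $(t(z),z)$. By induction on the order of differentiability, this formula makes $t$ of class $C^{m+1}$ on $\Omega_m$. Hence $t$ is sc-smooth by Fact~\ref{fac:smooth}.
\end{proof}

\section{Graph charts: the local picture}\label{sec:local}

\subsection{The retraction}

For $x\in C$, the degeneracy index $d_C(x)$ counts how many of the first $s$ coordinates of $x$ vanish. Let $\E_x\subset\E$ be the subspace on which those same coordinates vanish. A \emph{sc-retraction} is a sc-smooth map $r:U\to U$ with $r\circ r=r$, where $U\subset C$ is open. Its image $\cO$ is a \emph{sc-retract}. At a smooth point $x\in\cO$, the operator $D_xr$ is a sc-projection onto $T_x\cO$.

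\begin{dfn}\label{dfn:retract} \cite[Def.~2.17]{HWZ}, \cite[Def.~3.2]{Fil}
A sc-retraction $r$ and its image $\cO$ are {\bf tame} if $d_C\circ r=d_C$ and, at each smooth $x\in\cO$, the space $T_x\cO$ has a sc-complement inside $\E_x$. They are {\bf $\R^n$-sliced} if they are tame, the quadrant has the form $\R^n\times C$, and $r$ preserves the $\R^n$-coordinate.
\end{dfn}

The condition on complements is equivalent to
\begin{equation}\label{eq:tame}
(1-D_xr)\,\E\subset\E_x ;
\end{equation}
cf.\ \cite[Prop.~2.9]{HWZ}. Indeed, $(1-D_xr)\E$ is always a sc-complement of $T_x\cO$. For the converse, let $\dot x\in\E_x$ be smooth, and let $i\le s$ satisfy $x_i=0$. The $i$-th coordinate of $r(x+\tau\dot x)$ has a two-sided minimum at $\tau=0$, so its derivative vanishes there. By density, $D_xr(\E_x)\subset\E_x$. Any complement $A\subset\E_x$ therefore gives $(1-D_xr)\E=(1-D_xr)A\subset\E_x$.

For the rest of this section, fix a tame sc-retraction $r:U\to U$ onto $\cO\ni0$, and a map $u$ as in Lemma~\ref{lem:solve} that also satisfies
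\[
u\circ r=u .
\]
Let $\ell,\Omega,t$ be given by that lemma. We are free to shrink $\Omega$.

\emph{We now shift all spaces by one level and omit the superscript.} The same convention applies to the bundles and sections below. The defining conditions of all these objects are imposed level by level, so the shift preserves them and does not change Fredholm indices. Thus $\Omega$ is open in $\R^n\times U$, and $u$ is $C^1$ on every level.

Define $q:\Omega\to\cO$ by $q(p,x):=r(x+\ell t(p,x))$. By \eqref{eq:t} and $u\circ r=u$,
\begin{equation}\label{eq:q}
u(q(p,x))=p,\qquad\quad q(p,x)=r(x)\ \text{ if }\ u(x)=p .
\end{equation}
Let $j(y):=(u(y),y)$ be the graph map, and set
\[
\hat r(p,x):=(p,q(p,x)),\qquad \hat U:=\hat r^{-1}(\Omega),\qquad
\cO':=\cO\cap j^{-1}(\Omega),\qquad\hat\cO:=j(\cO').
\]
Here $\hat U$ is open in $\Omega$ and $\cO'$ is open in $\cO$, and both contain $0$. A tilde denotes the part over $p=0$:
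\[
\tilde r:=q(0,\cdot),\qquad\tilde U:=\{x\mid(0,x)\in\hat U\},\qquad\tilde\cO:=\cO'\cap u^{-1}(0).
\]

\begin{lem}\label{lem:retract}
The map $\hat r$ is a $\R^n$-sliced sc-retraction of $\hat U$ onto $\hat\cO$, and $j:\cO'\to\hat\cO$ is a sc-diffeomorphism. The map $\tilde r$ is a tame sc-retraction of $\tilde U$ onto $\tilde\cO$.
\end{lem}

\begin{proof}
By \eqref{eq:q}, we have $\hat r=j\circ q$, so $\hat r(\hat U)\subset\hat\cO$. Also by \eqref{eq:q}, $\hat r$ fixes each point of $\hat\cO$, so $\hat\cO\subset\hat U$. Hence $\hat r$ retracts $\hat U$ onto $\hat\cO$. It preserves $p$, so $\tilde r$ retracts $\tilde U$ onto $\tilde\cO$. The inverse of $j$ is the projection $(p,y)\mapsto y$, which is sc-smooth.

Both retractions preserve the degeneracy index, because $r$ and translation by $\ell\tau$ do. Let $z=(p,x)\in\hat\cO$ be smooth, so that $x\in\cO$ and $t(z)=0$. For a vector $\dot z=(\dot p,\dot x)$, put $\tau:=D_zt(\dot z)$. Then
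\[
(1-D_z\hat r)\dot z=\bigl(0,\ (1-D_xr)(\dot x+\ell\tau)-\ell\tau\bigr)\ \in\ \{0\}\times\E_x
\]
by \eqref{eq:tame} for $r$. This is \eqref{eq:tame} for $\hat r$, and the case $p=\dot p=0$ is \eqref{eq:tame} for $\tilde r$.
\end{proof}

\subsection{The bundle retraction}

For a sc-Banach space $\F$, the trivial strong bundle $U\lhd\F$ is the set $U\times\F$ with bilevels $U_m\times F_k$ for $0\le k\le m+1$. A \emph{strong bundle map} is fiberwise linear, preserves bilevels, and is sc-smooth for both of the filtrations $k=m$ and $k=m+1$. A \emph{strong bundle retraction} is an idempotent strong bundle map
\[
R(x,\xi)=(r(x),\G(x)\xi).
\]
It is called tame, or $\R^n$-sliced, when $r$ is \cite[Def.~3.4]{Fil}. Its image $K$ is a bundle over $\cO$, and for $y\in\cO$ the operator $\G(y)$ is a projection onto the fiber $K_y$.

Fix such an $R$ covering our $r$. We enlarge the ambient fiber by a factor $\R^n$, which the new retraction sends to zero. On $\hat U\lhd(\F\times\R^n)$ define
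\[
\hat R(z,\xi,\eta):=\bigl(\hat r(z),\hat\G(z)(\xi,\eta)\bigr),\qquad
\hat\G(z)(\xi,\eta):=\bigl(\G(q(z))\xi,\,0\bigr).
\]
Let $\tilde R$ be the restriction of $\hat R$ to $p=0$. Denote the two images by $\hat K$ and $\tilde K$.

\begin{lem}\label{lem:bundle}
The maps $\hat R$ and $\tilde R$ are tame strong bundle retractions, and $\hat R$ is $\R^n$-sliced. The map $J(y,\xi):=(j(y),\xi,0)$ is a strong bundle isomorphism $K|_{\cO'}\to\hat K$ that identifies $K|_{\tilde\cO}$ with $\tilde K$.
\end{lem}

\begin{proof}
Since $q$ is sc-smooth and $R$ is a strong bundle map, so is $\hat R$. It is idempotent because $q\circ\hat r=q$ and $\G(q(z))$ is a projection. Its image has fiber $K_y\times\{0\}$ over $j(y)$. So $J$ is a bijection, with inverse the strong bundle map that forgets $p$ and $\eta$. The remaining claims follow from Lemma~\ref{lem:retract}.
\end{proof}

\subsection{The filling}

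We identify sections with their $\F$-components. A \emph{germ} at $0$ is defined, on each level, on a neighborhood of $0$ that may depend on the level. A \emph{sc$^+$-section} is a section that is sc-smooth for the filtration $k=m+1$.

\begin{dfn}\label{dfn:germ} \cite[Sec.~3.1]{HWZ}, \cite[Def.~3.6]{Fil}
A sc-smooth section $\s$ of $K\to\cO$ is a {\bf sc-Fredholm germ} at $0$ if, for some tame $R$ with image $K$, there is a sc-smooth germ $h:U\to\F$, the {\bf filling}, with the following properties.
\begin{enumerate}
\item[(i)] $h=\s$ on $\cO$.
\item[(ii)] If $h(x)=\G(r(x))h(x)$, then $x\in\cO$.
\item[(iii)] The derivative at $0$ of $x\mapsto(1-\G(r(x)))h(x)$ restricts to a sc-isomorphism $\ker D_0r\to\ker\G(0)$.
\item[(iv)] There are germs of a sc$^+$-section $\nu$ with $\nu(0)=h(0)$ and of a strong bundle isomorphism
\[
U\lhd\F\to(Q\times\W)\lhd(\R^{k'}\times\W),\qquad(x,\xi)\mapsto(\psi(x),\Psi(x)\xi),
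\]
with $\psi(0)=0$ and $Q\subset\R^k$ a standard quadrant, such that the germ $b$ given by $b(\psi(x))=\Psi(x)(h(x)-\nu(x))$ is {\bf basic}. This means that the $\W$-component of $b(a,w)$ is $w-B(a,w)$, where for each level $m$ and each $\epsilon>0$,
\[
\|B(a,w)-B(a,w')\|_m\le\epsilon\,\|w-w'\|_m
\]
whenever $(a,w)$ and $(a,w')$ are sufficiently close to $0$ in level $m$.
\end{enumerate}
The {\bf index} of the germ is $\ind(\s):=k-k'$.
\end{dfn}

By the chain rule and the linearity of $\G$ in the fiber, the restriction in (iii) is the operator
\begin{equation}\label{eq:iii}
(1-\G(0))\,D_0h:\ \ker D_0r\to\ker\G(0).
\end{equation}

\begin{dfn}\label{dfn:tamegerm} \cite[Defs.~3.7, 3.8]{Fil}
Write points of $C$ as $(v,e)\in[0,\infty)^s\times\E'$.
\begin{itemize}
\item A sc-Fredholm germ is {\bf tame} if one can take $\psi(v,e)=(v,\bar\psi(e))$ for a linear sc-isomorphism $\bar\psi:\E'\to\R^{k-s}\times\W$.
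\item A sc-Fredholm germ over a $\R^n$-sliced retract is {\bf $\R^n$-sliced} if one can take $\W=\W'\times\R^n$ and $\psi(p,v,e)=(v,\bar\psi(e),\lambda(p,v,e))$, where $\bar\psi:\E'\to\R^{k-s}\times\W'$ is a linear sc-isomorphism and the $\R^n$-valued map $\lambda$ is $C^1$ on every level.
\end{itemize}
\end{dfn}

Let $\s$ be a sc-Fredholm germ with data $R,h,\nu,\psi,\Psi$, where $R$ is the retraction fixed above. Take $\Omega$ so small that these data are defined at $x$ for all $(p,x)\in\Omega$. Let $\hat\s:=J\circ\s\circ j^{-1}$ be the corresponding section of $\hat K$, and let $\tilde\s$ be its restriction to $p=0$, a section of $\tilde K$.

\begin{lem}\label{lem:fill} {\bf (Appending the constraint to the filling)}
The sections $\hat\s$ and $\tilde\s$ are sc-Fredholm germs with fillings
\[
\hat h(p,x):=\bigl(h(x),\,p-u(x)\bigr),\qquad\tilde h(x):=\bigl(h(x),\,-u(x)\bigr),
\]
and $\ind(\tilde\s)=\ind(\s)-n$. If $\s$ is tame, then $\hat\s$ is $\R^n$-sliced and $\tilde\s$ is tame.
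\end{lem}

\begin{proof}
\underline{Properties (i) and (ii)}: For $y\in\cO'$ we have $\hat h(j(y))=(\s(y),0)$, which is (i). Suppose that $\hat h(z)=\hat\G(\hat r(z))\hat h(z)$ at $z=(p,x)$. The second component says that $u(x)=p$, so $q(z)=r(x)$ by \eqref{eq:q}. The first component then reads $h(x)=\G(r(x))h(x)$. Hence $x\in\cO$ and $z=j(x)\in\hat\cO$, which is (ii). The case $p=0$ gives (i) and (ii) for $\tilde h$.

\smallskip
\underline{Property (iii)}: Differentiating \eqref{eq:t} gives $D_0t(\dot p,\dot x)=\dot p-D_0u\,\dot x$. Therefore
\[
\ker D_0\hat r=\{0\}\times\ker D_0\tilde r,\qquad D_0\tilde r=D_0r\circ(1-\ell\,D_0u).
\]
Since $u=u\circ r$, the operator $D_0u$ vanishes on $\ker D_0r$. It follows that
\[
\ker D_0r\times\R^n\to\ker D_0\tilde r,\qquad(\dot x,\tau)\mapsto\dot x+\ell\tau,
\]
is a sc-isomorphism, with inverse $(1-\ell\,D_0u,\,D_0u)$. Moreover, $\ker\hat\G(0)=\ker\G(0)\times\R^n$. In these terms, the operator \eqref{eq:iii} for both $\hat h$ and $\tilde h$ is
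\[
\begin{pmatrix}(1-\G(0))D_0h&(1-\G(0))D_0h\circ\ell\\[2pt]0&-\id\end{pmatrix}:\ \ker D_0r\times\R^n\to\ker\G(0)\times\R^n .
\]
Its entries are sc-operators, and its diagonal entries are sc-isomorphisms by (iii) for $h$. So it is a sc-isomorphism.

\smallskip
\underline{Property (iv)}: In both cases we use the sc$^+$-section $(\nu(x),0)$ and the fiber map $\Psi(x)\times\id_{\R^n}$.

For $\tilde h$ we keep the base coordinates $\psi$. After reordering the factors of the fiber, the resulting germ is
\[
(a,w)\mapsto\bigl(-u(\psi^{-1}(a,w)),\ b(a,w)\bigr)\ \in\ \R^{n+k'}\times\W .
\]
Its $\W$-component is still $w-B(a,w)$, so it is basic, of index $k-k'-n$. As $\psi$ is unchanged, $\tilde\s$ is tame if $\s$ is.

For $\hat h$ we use $\hat\psi(p,x):=(\psi(x),\,p-u(x))$. This is a sc-diffeomorphism, with inverse $(x',\eta)\mapsto(\eta+u(\psi^{-1}(x')),\,\psi^{-1}(x'))$. The resulting germ is
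\[
(a,w,\eta)\mapsto\bigl(b(a,w),\,\eta\bigr)\ \in\ \R^{k'}\times(\W\times\R^n).
\]
Its $(\W\times\R^n)$-component is $(w,\eta)-(B(a,w),0)$, so it is basic. If $\s$ is tame, then
\[
\hat\psi(p,v,e)=\bigl(v,\ \bar\psi(e),\ p-u(v,e)\bigr),
\]
and $u$ is $C^1$ on every level. Hence $\hat\s$ is $\R^n$-sliced.
\end{proof}

\section{Imposing a transverse constraint on a sc-Fredholm section}\label{sec:global}

A \emph{tame $M$-polyfold} is a paracompact Hausdorff space with a sc-smooth atlas of charts $\varphi:V\to\cO$ onto tame sc-retracts. A \emph{tame strong bundle} is modeled in the same way on images $K\to\cO$ of tame strong bundle retractions. A chart can be restricted to any open subset $\cO''\subset\cO$ by replacing $U$ with $r^{-1}(\cO'')$. It can also be centered at any smooth point: restrict to a neighborhood on which the inequalities of the quadrant that are strict at that point remain strict, discard those inequalities, and translate.

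A sc-smooth section $\s$ is \emph{sc-Fredholm} if it has two properties. First, it is \emph{regularizing}: $x\in\cB_m$ and $\s(x)\in\cE_{m,m+1}$ imply $x\in\cB_{m+1}$. Second, every smooth point $x$ is the center of a bundle chart in which $\s$ is a sc-Fredholm germ. The index of that germ is $\ind_x(\s)$. The section is \emph{tame} if all these germs can be chosen tame \cite[Def.~5.4]{Fil}.

We use three general facts from \cite{HWZ}.

\begin{fac}\label{fac:global}\text{}
\begin{enumerate}
\item[(a)] $M$-polyfolds, including total spaces of strong bundles, are metrizable \cite[Ch.~2]{HWZ}.
\item[(b)] In every tame chart, $d_\cB=d_C\circ\varphi$ \cite[Ch.~2]{HWZ}; see also \cite[Sec.~2.2]{FH1}.
\item[(c)] If the zero set of a sc-Fredholm section is compact in $\cB_0$, then it is compact in every $\cB_m$ \cite[Thm.~5.3]{HWZ}.
\end{enumerate}
\end{fac}

\begin{dfn}\label{dfn:global} \cite[Defs.~5.6, 5.7, 5.9]{Fil}
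\begin{itemize}
\item For a smooth point $x$, let $T^R_x\cB\subset T_x\cB$ be the subspace that corresponds in a chart to $T_{\varphi(x)}\cO\cap\E_{\varphi(x)}$. A sc-smooth map $f:\cB\to Y$ is {\bf transverse} to $N$ if $D_xf(T_x^R\cB)+T_{f(x)}N=T_{f(x)}Y$ at every smooth $x\in f^{-1}(N)$.
\item A {\bf $\R^n$-sliced chart} for a subset $\tilde\cB\subset\cB$ is a chart $\varphi:V\to\cO$ onto a $\R^n$-sliced retract with $\varphi(V\cap\tilde\cB)=\cO\cap\{p=0\}$. The subset is a {\bf slice of $\cB$} if sliced charts cover it. Its {\bf codimension} at $x\in\tilde\cB\cap\cB_1$ is the number $n$ for a sliced chart containing $x$.
\item A slice of $\cB$ is a {\bf slice of $\rho$} if these charts can be chosen to underlie tame strong bundle charts. It is a {\bf slice of $\s$} if, in addition, each of its smooth points is the center of such a bundle chart in which $\s$ is a sliced sc-Fredholm germ.
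\end{itemize}
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in f^{-1}(N)\cap\cB_\infty$. Choose an open set $Z\subset Y$ containing $f(x)$ and a submersion $\gamma:Z\to\R^n$ with $\gamma^{-1}(0)=N\cap Z$. Choose a tame chart $\varphi:V\to\cO=r(U)$ centered at $x$ with $f(V)\subset Z$. For (II), let it underlie a bundle chart $\Phi$. For (III), let $\s$ be a sc-Fredholm germ in this chart, and a tame one if $\s$ is tame. Set
\[
u:=\gamma\circ f\circ\varphi^{-1}\circ r:U\to\R^n .
\]
Then $u\circ r=u$ and $u(0)=0$. By transversality, $D_0u$ maps $T_0\cO\cap(\{0\}\times\E')$ onto $\R^n$. So Section~\ref{sec:local} applies. It provides an open neighborhood $V_x:=\varphi^{-1}(\cO')$ of $x$ in $\cB^1$, which we can make as small as we like by shrinking $\Omega$. Define
\[
\tilde\cB:=f^{-1}(N)\cap\bigcup_{x\in f^{-1}(N)\cap\cB_\infty}V_x .
\]
This is an open neighborhood of $f^{-1}(N)\cap\cB_\infty$ in $f^{-1}(N)\cap\cB_1$, and it can be placed inside any given such neighborhood. The latter accounts for the shrinking in (II) and (III).

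\smallskip
\underline{Proof of (I)}: By Lemma~\ref{lem:retract}, the map
\[
j\circ\varphi=(\gamma\circ f,\ \varphi):V_x\to\hat\cO
\]
is a chart of $\cB^1$ onto a $\R^n$-sliced retract. Its first component vanishes exactly on $V_x\cap\tilde\cB$. Hence $\tilde\cB$ is a slice of $\cB^1$.

The restrictions to $\{p=0\}$ of any two sliced charts are compatible. Indeed, composed with the restricted retraction, their transition map is the restriction to $\{p=0\}$ of a sc-smooth map. For our charts, these restrictions are the maps $\varphi:V_x\cap\tilde\cB\to\tilde\cO$, and each $\tilde\cO$ is a tame retract in $C^1$ by Lemma~\ref{lem:retract}. With Fact~\ref{fac:global}(a), this makes $\tilde\cB$ a tame $M$-polyfold with levels $\tilde\cB_m=\tilde\cB\cap\cB_{m+1}$. Fact~\ref{fac:global}(b) gives $d_{\tilde\cB}=d_C\circ\varphi=d_\cB$.

In any $\R^{n'}$-sliced chart around $y\in\tilde\cB_1$, the derivative of the retraction preserves the $\R^{n'}$-coordinate. That coordinate therefore maps $T_y\cB^1$ onto $\R^{n'}$ with kernel $T_y\tilde\cB$. So the codimension at $y$ does not depend on the chart, and it equals $n$.

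\smallskip
\underline{Proof of (II)}: By Lemma~\ref{lem:bundle}, the map $J\circ\Phi$ is a tame strong bundle chart for $\cE^1$ covering $j\circ\varphi$. Hence $\tilde\cB$ is a slice of $\rho|_{\cE^1}$. By the same lemma, these charts restrict to charts of $\tilde\cE$ onto the tame strong bundle retracts $\tilde K$. They are compatible for the same reason as in (I), and $\tilde\cE$ is metrizable by Fact~\ref{fac:global}(a).

\smallskip
\underline{Proof of (III)}: The section $\tilde\s$ inherits sc-smoothness and the regularizing property from $\s$. Every smooth point of $\tilde\cB$ is the center $x$ of one of our charts. In that chart and in its restriction to $\tilde\cB$, the section is represented by the two germs of Lemma~\ref{lem:fill}. So $\tilde\s$ is sc-Fredholm with $\ind_x(\tilde\s)=\ind_x(\s)-n$. If $\s$ is tame, the same lemma shows that $\tilde\cB$ is a slice of $\s|_{\cB^1}$ and that $\tilde\s$ is tame.

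Finally, the zeros of $\s$ are smooth points because $\s$ is regularizing. Thus
\[
\tilde\s^{-1}(0)=\s^{-1}(0)\cap f^{-1}(N).
\]
If $N$ is closed and $\s^{-1}(0)$ is compact, this is a closed subset of $\s^{-1}(0)$, which is compact in $\cB_1$ by Fact~\ref{fac:global}(c).
\end{proof}

\end{document}
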